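\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kD}{\mathcal{D}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Hypo}{Hypothesis}[section]

\title{On the range of martingales on the integer lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in $n$ steps a uniformly elliptic martingale with bounded jumps on $\Z^d$ visits order $n$ sites if $d\ge3$, and order $n/\log n$ sites if $d=2$. This settles a question of Menshikov and Popov, whose lower bound was $n^{1/2+\delta}$. The planar upper bound requires no ellipticity.
\end{abstract}

\maketitle

\noindent\textbf{A.M.S. classification:} 60G42, 60K35.

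\section{Introduction}

Let $(X_n,n\ge0)$ be a process on $\Z^d$, with $d\ge2$. Its range at time $n$ is
$$R_n=\#\{X_0,\dots,X_{n-1}\}.$$
For the simple random walk, Dvoretzky and Erd\H{o}s \cite{DE} showed that $R_n$ grows linearly if $d\ge3$, and like $\pi n/\log n$ if $d=2$.

Suppose now that the law of each step may depend in an arbitrary way on the past, provided that it is centered, has uniformly bounded support, and has a variance bounded from below in every direction. Such uniformly elliptic martingales can be very different from the simple random walk. They can be transient in the plane and recurrent in any dimension, and their number of visits to the origin can be a positive power of $n$, see \cite{MP,PPS}.

A lower bound on the range is the basic input in the study of excited random walks, since the drift of these walks is collected at new sites. For this purpose Menshikov, Popov, Ram\'irez and Vachkovskaia \cite{MPRV} proved that $R_n\ge n^{1/2+\delta}$ with high probability, for some $\delta>0$. Menshikov and Popov \cite{MP} obtained the same bound for submartingales whose drift stays in a cone. They also reported that they could find no uniformly elliptic martingale with bounded jumps whose expected range has a smaller order than that of the simple random walk, and left open whether there is one. To our knowledge $n^{1/2+\delta}$ has remained the best general bound. Finer results deal with particular rules, mostly the balanced excited walks of Benjamini, Kozma and Schapira \cite{BKS} and their variants: see \cite{AHR,Q} for the range in the plane, and \cite{PSS,PQ} for transience in dimension three.

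We show here that no such martingale exists, and that in the plane the range cannot be of a larger order either:
\begin{itemize}
\item a uniformly elliptic martingale with bounded jumps visits at least $cn$ sites if $d\ge3$, and at least $cn/\log n$ sites if $d=2$, and the probability of a smaller range decays at least at the same speed as for the simple random walk;
\item a planar martingale with bounded jumps, elliptic or not, visits at most $Cn/\log n$ sites.
\end{itemize}

Our proofs are loosely related to the martingale argument that Raimond and Schapira \cite{RS}, following Zerner \cite{Zer}, apply to walks on $\Z$ driven by urns. They write the compensator of the walk as a sum over sites of the drift accumulated at each site, and optional stopping then limits how much a typical site can have accumulated. We consider compensators of nonlinear functions of the walk, so that what accumulates at a site is a covariance, which is comparable to the number of visits. The test functions are borrowed from analysis. They are the convex functions of Aleksandrov's maximum principle, plane waves, and the bumps of Littlewood--Paley theory.

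Section 2 contains the notation and the statements. In section 3 we estimate the time spent in a given set and the number of repeated visits. The lower bounds are proved in sections 4 and 5, first for martingales and then when there is a drift. Section 6 is devoted to the upper bound. The last section gives applications, among which a phase transition for excited random walks.

\section{Notation}

\subsection{The processes}
Let $(X_t,t\ge0)$ be a process on $\Z^d$, $d\ge2$, adapted to a filtration $(\kF_t)$. We write $|\cdot|$ for the Euclidean norm, and also for the Lebesgue measure. Set
$$\Delta_t=X_{t+1}-X_t,\qquad D_t=\E[\Delta_t\mid\kF_t],\qquad L_n(x)=\sum_{t<n}1_{\{X_t=x\}}.$$
In the whole paper jumps are bounded: $|\Delta_t|\le K$ a.s. for all $t$, for some $K\ge1$. To treat all dimensions together, let
$$g(n)=\log(n+2)\ \text{ if } d=2,\qquad g(n)=1\ \text{ if } d\ge3.$$

\subsection{Hypotheses on the steps}
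The lower bounds require uniform ellipticity:
\begin{Hypo}\label{ell}
There is $\kappa>0$ such that $\mathrm{Var}(\Delta_t\cdot v\mid\kF_t)\ge\kappa$ a.s., for all $t$ and all unit vectors $v$.
\end{Hypo}
This holds if, as in \cite{MP}, the walk can advance by a fixed amount in any direction with probability bounded from below. When $X$ is not a martingale we will assume:
\begin{Hypo}\label{cone}
There is a unit vector $\ell$ such that $|D_t|\le K\,D_t\cdot\ell$ a.s. for all $t$.
\end{Hypo}
Unless otherwise stated, $c$ and $C$ are positive constants which depend only on $d$, $K$ and $\kappa$, and may change from line to line. Our assumptions are inherited by the process restarted at a stopping time and conditioned on its past. So each estimate can be applied conditionally, with the same constants.

\subsection{Statement of the main results}

\begin{theo}\label{lower}
Assume that $X$ is a martingale satisfying Hypothesis \ref{ell}. There is $c>0$ such that, for all $n$ and all $r$ with $1\le r\le c\,n/g(n)$,
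$$\pp[R_n\le r]\le\exp\left(-c\,n\,r^{-2/d}\right).$$
\end{theo}
Only the value of $c$ can be improved. The restriction on $r$ is necessary by \cite{DE}. The speed $nr^{-2/d}$ is the cost for the simple random walk of staying in a cube of volume $r$, as in the work of Donsker and Varadhan \cite{DV}.

\begin{theo}\label{upper}
Assume that $d=2$ and that $X$ is a martingale. There are $c$ and $C$, depending only on $K$, such that for all $n\ge2$,
$$\E[R_n]\le\frac{Cn}{\log n}\qquad\text{and}\qquad
\pp\left[R_n>\frac{Cn}{\log n}\right]\le\exp\left(-\frac{c\sqrt n}{\log^2n}\right).$$
\end{theo}

Together these theorems give the order of the range:
\begin{cor}\label{order}
If $X$ is a martingale satisfying Hypothesis \ref{ell}, then a.s.
$$c\le\liminf_{n\to\infty}\frac{g(n)R_n}{n}\le\limsup_{n\to\infty}\frac{g(n)R_n}{n}\le C,$$
and $c\le g(n)\E[R_n]/n\le C$ for all $n\ge1$.
\end{cor}
\begin{proof}
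Take $r=c'n/g(n)$ in Theorem \ref{lower}. If $c'$ is small enough, the bound is at most $n^{-2}$ for large $n$. The lower bounds follow, the almost sure one by the Borel--Cantelli lemma. The upper bounds are trivial if $d\ge3$, and follow from Theorem \ref{upper} if $d=2$.
\end{proof}

With a drift we obtain the same orders, although not the deviation bound of Theorem \ref{lower}.
\begin{theo}\label{drift}
Assume Hypotheses \ref{ell} and \ref{cone}. Then for all $n\ge1$,
$$\pp\left[R_n\ge c\,n/g(n)\right]\ge1/2.$$
\end{theo}

This determines how fast the excitation of a generalized excited random walk may fade while still producing directional transience.
\begin{theo}\label{phase}
Assume Hypotheses \ref{ell} and \ref{cone}, and let $\lambda>0$.
\begin{itemize}
\item Let $0\le\beta<1/2$. If $D_t\cdot\ell\ge\lambda(t+1)^{-\beta}$ whenever $X_t\notin\{X_0,\dots,X_{t-1}\}$, then a.s. $X_n\cdot\ell\to+\infty$.
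\item If $D_t\cdot\ell\le\lambda(t+1)^{-1/2}$ for all $t$, then a.s. $\liminf X_n\cdot\ell=-\infty$.
\end{itemize}
\end{theo}
Walks of this kind were studied by Alves, Iacobelli and Valle \cite{AIV}, who obtained directional transience for small enough $\beta$.

\section{Preliminaries on local times}

In this section Hypothesis \ref{ell} is assumed, $T\ge1$ is an integer, and $\sigma\le T$ is a stopping time.

\subsection{Time spent in a given set}
The next lemma is a discrete form of the Aleksandrov--Krylov estimate \cite{Kry}. Estimates of this type for balanced walks go back to Lawler \cite{Law}. We give a proof, in which the cells $Q_a$ are those of Aurenhammer, Hoffmann and Aronov \cite{AHA}.

\begin{lem}\label{abp}
For any finite set $A\subset\Z^d$,
$$\E\Big[\sum_{x\in A}L_\sigma(x)\Big]\le C(\#A)^{1/d}\Big(\sqrt T+\E\sum_{t<\sigma}|D_t|\Big).$$
\end{lem}
\begin{proof}
Assume that $A$ is not empty, and let $Q$ be the closed cube of volume $\#A$ centered at $0$. For $h\in\R^A$ set
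$$\psi_h(p)=\max_{a\in A}\,(p\cdot a-h_a),\qquad F(h)=\int_Q\psi_h(p)\,dp+\sum_{a\in A}h_a.$$
The function $F$ is continuous, and does not change when a constant is added to all the $h_a$. On $\{\min_ah_a=0\}$ the integral is bounded from below, so $F$ tends to infinity at infinity on this set. Hence $F$ has a minimizer $h$. Let
$$Q_a=\{p\in Q\mid\psi_h(p)=p\cdot a-h_a\}.$$
These compact sets intersect in null sets, so $\partial F/\partial h_a=1-|Q_a|$ by dominated convergence. Thus $|Q_a|=1$ for all $a$.

Define $\varphi(x)=\max_{p\in Q}(p\cdot x-\psi_h(p))$. This function is convex, and Lipschitz with constant $\Lambda=\sqrt d\,(\#A)^{1/d}$. Let $a\in A$. We have $p\cdot a-\psi_h(p)\le h_a$ on $Q$, with equality on $Q_a$. Therefore $\varphi(a)=h_a$, and
$$\varphi(a+z)\ge\varphi(a)+p\cdot z\qquad\forall p\in Q_a,\ \forall z\in\R^d.$$
Since $|Q_a|=1$, there are $p,q\in Q_a$ with $|p-q|\ge1$. The vector $Z=\Delta_t-D_t$ is conditionally centered, and $|Z|\le2K$. So on $\{X_t=a\}$,
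\begin{align*}
\E[\varphi(a+Z)\mid\kF_t]-\varphi(a)&\ge\E[\max(p\cdot Z,q\cdot Z)\mid\kF_t]\\
&=\tfrac12\,\E[\,|(p-q)\cdot Z|\mid\kF_t]\ \ge\ \frac{\kappa}{4K}.
\end{align*}
Using Jensen's inequality outside $A$, we get for all $t$,
$$\E[\varphi(X_{t+1})\mid\kF_t]-\varphi(X_t)\ge\frac{\kappa}{4K}1_A(X_t)-\Lambda|D_t|.$$
Now sum over $t<\sigma$ and take expectations. The lemma follows, since
$$\E[\varphi(X_\sigma)-\varphi(X_0)]\le\Lambda\Big(K\sqrt T+\E\sum_{t<\sigma}|D_t|\Big).$$
\end{proof}

\subsection{Repeated visits}
Some sites may be visited very often. We show that they account for a small fraction of the time.

\begin{prop}\label{repeat}
Let $B\ge0$ and $\epsilon>0$. There is $m_0=m_0(\epsilon,B,d,K,\kappa)\ge1$ such that, if $\sum_{t<\sigma}|D_t|\le B\sqrt T$ a.s., then
$$\E\Big[\sum_x\big(L_\sigma(x)-m\big)_+\Big]\le\epsilon T\qquad\forall m\ge m_0\,g(T).$$
\end{prop}

\begin{proof}
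In this proof constants may also depend on $B$.

\smallskip
\noindent$\bullet\quad$ Suppose that $d\ge3$, and let $m\ge1$ be an integer. The sum counts the times $t<\sigma$ at which $X_t$ has already been visited at least $m$ times. For such a $t$ there is $s\le t-m$ with $X_s=X_t$. Then $w\le t-s<2w$ for some $w=2^im\le T$, with $i\ge0$. If $t\in[jw,(j+1)w)$, it follows that $X_t$ belongs to
$$A_{w,j}=\{X_s\mid s\ge0,\ (j-2)w<s<jw\}.$$
This set is $\kF_{jw}$-measurable and has at most $2w$ points. Apply Lemma \ref{abp} to it, on the time interval $[jw,(j+1)w)\cap[0,\sigma)$. There are at most $2T/w$ values of $j$. So the expected number of times $t$ associated with a given $w$ is at most
$$Cw^{1/d}\left(\frac{T}{\sqrt w}+B\sqrt T\right)\le CTw^{1/d-1/2}\le CTw^{-1/6}.$$
The sum over $i$ is at most $CTm^{-1/6}$, which proves the result.

\smallskip
\noindent$\bullet\quad$ Suppose now that $d=2$. As $(L-m)_+\le L^2/m$, it is enough to show that
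\begin{equation}\label{silt}
\E\Big[\sum_xL_\sigma(x)^2\Big]\le CT\log(T+2).
\end{equation}
Write $L=L_\sigma$. For $z\in\Z^2$ with $|z|\le K$, let
$$p_z(x)=\sum_{t<\sigma}1_{\{X_t=x\}}\pp[\Delta_t=z\mid\kF_t],\qquad S(x)=\sum_zp_z(x)\,zz^{\top}.$$
Thus $S(x)$ is the matrix of second moments accumulated at $x$. For a finitely supported $f$ and $u\in\R^2$, write $\hat f(u)=\sum_xf(x)e^{iu\cdot x}$. Set
$$\Gamma(u)=\sum_z\hat p_z(u)\left(1+iu\cdot z-e^{iu\cdot z}\right).$$
Grouping by sites the compensator of $e^{iu\cdot X_t}$, we see that
$$e^{iu\cdot X_\sigma}-e^{iu\cdot X_0}+\Gamma(u)-i\sum_{t<\sigma}e^{iu\cdot X_t}\,u\cdot D_t$$
is the value at time $\sigma$ of a martingale started at $0$, with increments bounded by $2K|u|$. Hence $\E|\Gamma(u)|^2\le C|u|^2T$ when $|u|\ge T^{-1/2}$. For smaller $u$ we use $|\Gamma(u)|\le K^2|u|^2T$. This gives
\begin{equation}\label{gamma}
\E\int_{|u|\le1}\frac{|\Gamma(u)|^2}{|u|^4}\,du\le CT\log(T+2).
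\end{equation}

We next bound this integral from below, path by path. The argument is dual to the classical $W^{2,2}$ estimate of Cordes and Talenti for planar elliptic equations \cite{Cor,Tal}. Let
$$s_0=S_{11}+S_{22},\qquad s_1=S_{11}-S_{22},\qquad s_2=2S_{12}.$$
Both eigenvalues of $S$ are at least $\kappa L$. Their sum is $s_0\le K^2L$, and their difference is $(s_1^2+s_2^2)^{1/2}$. So with $\eta=2\kappa/K^2$,
\begin{equation}\label{cordes}
(s_1^2+s_2^2)^{1/2}\le(1-\eta)s_0,\qquad s_0\ge2\kappa L,\qquad0\le p_z\le L.
\end{equation}
If $\theta$ is the argument of $u$, Taylor's formula gives
\begin{equation}\label{taylor}
\left|\frac{4\Gamma(u)}{|u|^2}-\big(\hat s_0+\hat s_1\cos2\theta+\hat s_2\sin2\theta\big)(u)\right|\le C|u|\sum_z|\hat p_z(u)|.
\end{equation}
Let $\delta\le1$, and let $\rho\ge0$ be a Schwartz function on $\R^2$, of integral $1$, whose Fourier transform $\hat\rho$ vanishes outside $\{|u|\le\delta\}$. Define
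$$\|f\|=\|\hat\rho\hat f\|_{L^2(\R^2)}=2\pi\Big\|\sum_xf(x)\rho(\cdot-x)\Big\|_{L^2(\R^2)}.$$
Since $\rho\ge0$, the inequalities \eqref{cordes} are preserved by convolution with $\rho$. Hence
$$\|s_1\|^2+\|s_2\|^2\le(1-\eta)^2\|s_0\|^2,\qquad\|s_0\|\ge2\kappa\|L\|,\qquad\|p_z\|\le\|L\|.$$
Then \eqref{taylor} yields, with $C$ independent of $\delta$,
$$\left\|\frac{4\hat\rho\,\Gamma}{|u|^2}\right\|_{L^2}\ge\|s_0\|-\big(\|s_1\|^2+\|s_2\|^2\big)^{1/2}-C\delta\|L\|\ge(2\kappa\eta-C\delta)\|L\|.$$
Fix $\delta$ such that $C\delta\le\kappa\eta$. Using again $\rho\ge0$, we have $|\hat\rho|\le1$ and $\|L\|^2\ge c\sum_xL(x)^2$. So \eqref{gamma} implies \eqref{silt}.
\end{proof}

\section{The case without drift}

\begin{proof}[Proof of Theorem \ref{lower}:]
By Lemma \ref{abp} there is $C_1\ge1$ such that, with $T=\lceil C_1r^{2/d}\rceil$,
$$\E\Big[\sum_{x\in A}L_T(x)\Big]\le T/16\qquad\text{whenever }\#A\le r.$$
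Let $m=m_0g(T)$, where $m_0$ is given by Proposition \ref{repeat} with $\epsilon=1/16$ and $B=0$. By Markov's inequality, with probability at least $1/2$, both $\sum_{x\in A}L_T(x)$ and $\sum_x(L_T(x)-m)_+$ are at most $T/4$. In this case
$$\sum_{x\notin A}\min(L_T(x),m)\ge T/2,$$
so that at least $T/(2m)$ sites outside $A$ are visited.

If $c$ is small and $r\le cn/g(n)$, then $T\le2C_1r\le n/2$. Consider the first $q=\lfloor n/T\rfloor\ge n/(2T)$ consecutive time blocks of length $T$. Call a block a success if it adds at least $T/(2m)$ sites to the range, or if the range before it already exceeds $r$. Taking for $A$ the set of sites visited before the block, we see that each block is a success with conditional probability at least $1/2$.

On $\{R_n\le r\}$ the number of successes is at most $2mr/T\le2m_0cn/T$. This is at most $q/4$ when $c\le1/(16m_0)$. Hoeffding's inequality now gives $\pp[R_n\le r]\le e^{-q/8}$, and the theorem follows after decreasing $c$.
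\end{proof}

\section{The case with a drift in a cone}

Proposition \ref{repeat} applies only as long as the accumulated drift is at most of the order of the square root of the time. We will cover $[0,n)$ by time windows with this property, and show that most of them hardly overlap in space.

\begin{proof}[Proof of Theorem \ref{drift}:]
Let $V_t=\sum_{s<t}D_s\cdot\ell$, which is nondecreasing. The process $Y_t=(X_t-X_0)\cdot\ell-V_t$ is a martingale with increments bounded by $2K$.

Below, $I$ runs over the dyadic intervals $[j2^i,(j+1)2^i)$, with $i\ge0$ and $j\in\Z$, and $3I$ is the union of $I$ and its two neighbors of the same length. For $E\subset\R$, let $\tau(E)=\#\{t<n\mid V_t\in E\}$. Call $I$ \emph{heavy} if $\tau(I)\ge|I|^2$.

The squared lengths of the dyadic subintervals of $I$ add up to at most $2|I|^2$. For $\lambda>0$, the maximal intervals satisfying $\tau(I)\ge\lambda|I|^2$ are disjoint. Therefore
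\begin{equation}\label{pack}
\sum_I|I|^2\,1_{\{\tau(I)\ge\lambda|I|^2\}}\le2n/\lambda.
\end{equation}
Applying this to $\lambda=2^{-k}$, for all $k\ge0$, we also get
\begin{equation}\label{pack2}
\sum_I\frac{\min(\tau(I),|I|^2)^2}{|I|^2}\le2n+\sum_{k\ge1}4^{1-k}2^{k+1}n\le Cn.
\end{equation}

Number from $1$, in increasing order, the times $t<n$ such that $V_t\in I$. The window $J_I$ consists of those whose rank lies in $[|I|^2,4|I|^2)$. It is nonempty if and only if $I$ is heavy. The windows cover $[0,n)$. Indeed, given $t$, let $e_i$ be its rank for the interval of length $2^i$ which contains $V_t$. Then $1\le e_0\le e_1\le\dots\le n$, and the largest $i$ with $e_i\ge4^i$ satisfies $e_i\le e_{i+1}<4^{i+1}$.

Let $L^I(x)$ be the number of visits to $x$ during $J_I$. A window starts and ends at stopping times, and by Hypothesis \ref{cone}, $\sum_{t\in J_I}|D_t|\le K(|I|+K)$. So Proposition \ref{repeat} applies, conditionally on the past at the start of the window, with $T=4|I|^2\le4n$, $B=K^2$ and $\epsilon=1/128$. With $m=m_0g(4n)$, and using \eqref{pack}, we obtain
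\begin{equation}\label{excess}
\E\Big[\sum_I\sum_x\big(L^I(x)-m\big)_+\Big]\le4\epsilon\,\E\Big[\sum_{I\text{ heavy}}|I|^2\Big]\le\frac n{16}.
\end{equation}

Call $I$ \emph{active} if it is heavy, or if there are $s,t<n$ with $V_s,V_t\in3I$ and $|Y_s-Y_t|\ge|I|/2$. Consider $Y$ during the time interval in which $t<n$ and $V_t\in3I$, stopped after $|I|^2$ steps. The Burkholder--Davis--Gundy inequality with exponent $4$ gives
$$\pp[I\text{ active}]\le\pp[\tau(3I)\ge|I|^2]+\frac{C}{|I|^4}\,\E\left[\min(\tau(3I),|I|^2)^2\right].$$
By Markov's inequality the first term is bounded by a term of the same form as the second. So \eqref{pack2} shows that $\E[\sum_{I\text{ active}}|I|^2]\le Cn$.

Let $q\ge1$ be an integer. Say that $I$ is \emph{discarded} if $I\subset3I'$ for some active $I'$ with $|I'|\ge2^q|I|$. The windows discarded because of a given $I'$ have total length at most $C2^{-q}|I'|^2$. We can thus fix $q$, depending only on $K$, such that
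\begin{equation}\label{discard}
\E\Big[\sum_{I\text{ discarded}}\#J_I\Big]\le\frac n{16}.
\end{equation}
The heavy intervals which are not discarded are said to be \emph{kept}. By \eqref{excess}, \eqref{discard} and Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{kept}
\sum_{I\text{ kept}}\sum_x\min(L^I(x),m)\ge\frac n2.
\end{equation}

Finally we bound the number of kept intervals in whose windows a given site $x$ is visited. Let $I_1$ be a shortest one and $I_2$ another one, with $X_s=X_t=x$, $s\in J_{I_1}$ and $t\in J_{I_2}$. Then $\delta:=|V_s-V_t|=|Y_s-Y_t|$. If $\delta>2^q|I_1|$, the dyadic interval $I'$ containing $V_s$, with $\delta\le|I'|<2\delta$, would be active, and $I_1$ would be discarded. So $\delta\le2^q|I_1|$. If $|I_2|\ge2^q|I_1|$, we would then have $V_s\in3I_2$, hence $I_1\subset3I_2$, and $I_1$ would again be discarded.

Thus both the length of $I_2$ and its distance to $I_1$ are at most $2^q|I_1|$. This leaves at most $C$ possibilities for $I_2$. So the left side of \eqref{kept} is at most $CmR_n$, and the theorem is proved.
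\end{proof}

\section{The upper bound in the plane}

In this section $X$ is a martingale with values in $\R^2$ and jumps bounded by $K$. No ellipticity is assumed, and constants depend only on $K$. Fix $n$, and define the measures
$$\mu_t=\sum_{s<t}|\Delta_s|^2\,\delta_{X_s},\qquad\mu=\mu_n.$$
Let $\kD_k$ be the set of squares $2^k(z+[0,1)^2)$, with $z\in\Z^2$. For $k\ge0$ and $h>0$, set
$$W(k,h)=\sum_{b\in\kD_k}\min\big(\mu(b)/h,\,|b|\big),\qquad w(k,h)=\E[W(k,h)]+4^k.$$
If $X$ lives on $\Z^2$, each visited site other than $X_n$ has been left by a jump of length at least $1$. Therefore
\begin{equation}\label{RW}
R_n\le1+W(0,1).
\end{equation}

Here is the idea of the proof. One should think of $W(k,h)$ as the area on which $\mu$, seen at scale $2^k$, has density at least of order $h$. It is at most $K^2n/h$, which is the bound we want when $h$ is of order $\log n$. We will bring $h$ down to $1$ while refining the scale. At each scale, the fluctuations of the martingale force the accumulated covariance to oscillate in space. Littlewood--Paley theory allows this to go on for many scales only if the mass concentrates where the density is large.

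\subsection{Two tools}
The first one is the weak type estimate for the square function.
\begin{theo}[\cite{Gra}, Theorem 6.1.2]\label{LP}
Let $\psi\in C_c^\infty(\R^2)$ have integral $0$, and set $\psi_j=4^{-j}\psi(2^{-j}\cdot)$. There is a constant $C_\psi$ such that, for any finite signed measure $\nu$ and any $\lambda>0$,
$$\Big|\Big\{x\ :\ \sum_{j\in\Z}|\psi_j*\nu(x)|^2>\lambda^2\Big\}\Big|\le C_\psi\frac{\|\nu\|_{TV}}{\lambda}.$$
\end{theo}
In \cite{Gra} the result is stated for integrable functions. The case of measures follows by mollification and Fatou's lemma.

For the second one, let $h\ge1$, and set $\Psi(v)=(h^2+h|v|^2)^{1/2}-h$ for $v\in\R^2$. This function is convex, and
\begin{equation}\label{psi}
0\le\Psi(v)\le\min\big(|v|^2,\sqrt h\,|v|\big).
\end{equation}
\begin{lem}\label{huber}
Let $N$ be a martingale in $\R^2$, started at $0$, with increments bounded by $C_0$. Let $[N]_n=\sum_{t<n}|N_{t+1}-N_t|^2$. Then $\E[\min([N]_n,h)]\le C\,\E[\Psi(N_n)]$, where $C$ depends only on $C_0$.
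\end{lem}
\begin{proof}
Let $\sigma=n\wedge\inf\{t\mid|N_t|\ge\sqrt h\}$. Then $\min([N]_n,h)\le[N]_\sigma+|N_\sigma|^2$, and the right side has expectation $2\E|N_\sigma|^2$. Since $|N_\sigma|\le(1+C_0)\sqrt h$, we have $|N_\sigma|^2\le C\Psi(N_\sigma)$. We conclude because $\Psi(N)$ is a submartingale.
\end{proof}

\subsection{Halving the level}

\begin{prop}\label{halve}
For all $h\ge1$, and all integers $m\ge1$ and $k\ge2m$,
$$w(k-2m,h/2)\le\left(1+C(h/m)^{1/3}\right)w(k,h).$$
\end{prop}

\begin{proof}
Write $w=w(k,h)$. Call a square $b\in\kD_k$ \emph{full} if $\mu(b)>h|b|$, and in this case let $\tau_b\le n$ be the first $t$ such that $\mu_t(b)>h|b|$. The total area of the full squares is at most $W(k,h)$.

We stop recording what happens in a square once it is full. Let $\chi_t$ be the indicator that $\mu_t(b)\le h|b|$, where $b\in\kD_k$ is the square containing $X_t$. It is $\kF_t$-measurable. Define
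$$\tilde\mu=\sum_{t<n}\chi_t|\Delta_t|^2\delta_{X_t},\qquad\Phi(j)=\sum_{b\in\kD_j}\min\big(\tilde\mu(b),h|b|\big).$$
Note that $\Phi$ is nondecreasing. For $b\in\kD_k$ we have $\tilde\mu(b)\le\min(\mu(b),h|b|+K^2)$, so that
\begin{equation}\label{mass}
\E[\tilde\mu(\R^2)]\le Chw.
\end{equation}
Outside the full squares $\tilde\mu=\mu$. Hence
$$W(k-2m,h/2)\le W(k,h)+\frac2h\,\Phi(k-2m),$$
and the proposition will follow from
\begin{equation}\label{goal}
\E[\Phi(k-2m)]\le C(h/m)^{1/3}\,hw.
\end{equation}

Fix a smooth map $\phi:\R^2\to\R^2$, supported in $[-2,2]^2$, with $\phi(y)=y$ on $[-1,1]^2$. In what follows $j$ runs over the $m$ integers of $[k-2m,k-m)$. For $x\in\R^2$ let $f_{j,x}(y)=\phi(2^{-j}(y-x))$, denote by $f'_{j,x}$ its Jacobian matrix, and set
$$N_j(x)=\sum_{t<n}\chi_t\,f'_{j,x}(X_t)\,\Delta_t.$$
This is the terminal value of a martingale with increments bounded by $C$. Its quadratic variation is at least $4^{-j}\tilde\mu(b)$, where $b$ is the square of $\kD_j$ containing $x$. Apply Lemma \ref{huber}, integrate in $x$, and sum over $j$. This gives
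\begin{equation}\label{below}
m\,\E[\Phi(k-2m)]\le\sum_j\E[\Phi(j)]\le C\sum_j\E\int\Psi(N_j(x))\,dx.
\end{equation}
Since we are in the plane, $\int\|f'_{j,x}(y)\|^2dx$ depends neither on $j$ nor on $y$. So the orthogonality of martingale increments and \eqref{mass} give
\begin{equation}\label{L2}
\E\int|N_j(x)|^2\,dx\le Chw.
\end{equation}

We now express $N_j$ through the covariance accumulated in space. Consider the matrix-valued measure
$$\nu=\sum_{t<n}\chi_t\,\Delta_t\Delta_t^{\top}\int_0^1(1-s)\,\delta_{X_t+s\Delta_t}\,ds.$$
Its entries have total variation at most $\tilde\mu(\R^2)$. By Taylor's formula,
\begin{equation}\label{ito}
\sum_{t<n}\chi_t\big(f_{j,x}(X_{t+1})-f_{j,x}(X_t)\big)=N_j(x)+H_j(x),
\end{equation}
where
$$H_j(x)=\sum_{1\le p,q\le2}\int4^{-j}(\partial_p\partial_q\phi)\big(2^{-j}(y-x)\big)\,\nu_{pq}(dy).$$
The functions $\partial_p\partial_q\phi$ have integral $0$. Thus, if $G=(\sum_j|H_j|^2)^{1/2}$, Theorem \ref{LP} and \eqref{mass} show that $\E|\{G>\lambda\}|\le Chw/\lambda$ for all $\lambda>0$. In particular, for any $\Lambda>0$,
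\begin{equation}\label{weak}
\E\int_{\{G\le\Lambda\}}G^2\,dx\le\int_0^\Lambda2\lambda\,\E|\{G>\lambda\}|\,d\lambda\le C\Lambda hw.
\end{equation}

Next we check that the left side of \eqref{ito} vanishes outside a small set. Let $U_x$ be the closed square with center $x$ and half-side $2^{k-m}+K$. Only the times with $X_t\in U_x$ contribute to that sum. Let $Z$ be the set of $x$ such that $U_x$ meets the boundary of a full square, or contains $X_0$, $X_n$ or one of the points $X_{\tau_b}$. Then
$$|Z|\le C2^{-m}\big(W(k,h)+4^k\big).$$
If $x\notin Z$, there are two possibilities.
\begin{itemize}
\item The set $U_x$ meets no full square. Then $\chi_t=1$ whenever $X_t\in U_x$, and the sum equals $f_{j,x}(X_n)-f_{j,x}(X_0)=0$.
\item The set $U_x$ lies in a full square $b$. Then $\chi_t=1_{\{t<\tau_b\}}$ whenever $X_t\in U_x$, and the sum equals $f_{j,x}(X_{\tau_b})-f_{j,x}(X_0)=0$.
\end{itemize}
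So $N_j=-H_j$ outside $Z$.

Set $F=Z\cup\{G>\Lambda\}$, so that $\E|F|\le Cw(2^{-m}+h/\Lambda)$. We use the first bound of \eqref{psi} outside $F$, and the second one on $F$. With \eqref{weak}, the Cauchy--Schwarz inequality and \eqref{L2}, we get
\begin{align*}
\sum_j\E\int\Psi(N_j)\,dx&\le C\Lambda hw+Cm\sqrt h\,\big(\E|F|\big)^{1/2}(hw)^{1/2}\\
&\le Cmhw\left(\frac\Lambda m+\sqrt{\frac h\Lambda}+2^{-m/2}\right).
\end{align*}
Take $\Lambda=h^{1/3}m^{2/3}$. As $h\ge1$, each of the three terms in the bracket is at most $C(h/m)^{1/3}$. Then \eqref{below} gives \eqref{goal}.
\end{proof}

\begin{prop}\label{squares}
For all $n\ge2$, $\E[W(0,1)]\le Cn/\log n$.
\end{prop}
\begin{proof}
We may assume that $n$ is large. Let $p$ be the largest integer such that $56\cdot2^p\le\log_2n$. Set $k_0=0$, and for $1\le i\le p$,
$$m_i=\lceil2^{(p+i)/2}\rceil,\qquad k_i=k_{i-1}+2m_i.$$
Then $k_p\le14\cdot2^p$, so $4^{k_p}\le\sqrt n$. By Proposition \ref{halve},
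$$w(k_{i-1},2^{i-1})\le\big(1+C2^{(i-p)/6}\big)\,w(k_i,2^i).$$
The product of these factors is bounded independently of $p$. Therefore
$$w(0,1)\le Cw(k_p,2^p)\le C\big(K^2n2^{-p}+\sqrt n\big)\le Cn/\log n.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}:]
The bound on $\E[R_n]$ follows from \eqref{RW} and Proposition \ref{squares}. Now let $T=\lceil\sqrt n\rceil$, and cover $[0,n)$ by $T$ time blocks of length $T$. The range $R_n$ is at most the sum of the ranges of these blocks. Each of them is at most $T$, and has conditional expectation at most $CT/\log n$ given the past. The Azuma--Hoeffding inequality, with deviation $n/\log n$, gives the second bound.
\end{proof}

\section{Some examples}

Our first example is a version on $\Z^d$ of the walks of \cite{RS}. Put at each site an urn with $d$ colors, with an arbitrary initial composition. At each visit, color $i$ is drawn with a probability which is a function of the contents of the urn and is at least $\kappa$. A ball of this color is added, and the walk moves by $\pm e_i$ according to a fair coin. Corollary \ref{order} applies, so no choice of the urns can change the order of the range. In the plane the upper bound holds even when the axis is a deterministic function of the past, as it is for the walk studied in \cite{AHR}.

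\vspace{0.2cm}\noindent
The second example is the excited walk with fading excitation. As in \cite{RS,Zer}, its behavior is decided by the drift accumulated over the visited sites.

\begin{proof}[Proof of Theorem \ref{phase}:]
Write $(X_n-X_0)\cdot\ell=V_n+Y_n$, as in section 5. The martingale $Y$ has bounded increments, with conditional variances in $[\kappa,K^2]$. By the law of the iterated logarithm for martingales \cite{Sto}, almost surely,
$$-\infty<\liminf_{n\to\infty}\frac{Y_n}{\sqrt{n\log\log n}}<0.$$
In the second case of the theorem $V_n\le2\lambda\sqrt n$, and the claim follows.

In the first case $V_n\ge\lambda n^{-\beta}R_n$. Fix $\epsilon>0$ with $1-\beta-2\epsilon>1/2$, and let $T=\lceil n^{1-\epsilon}\rceil$. Theorem \ref{drift}, applied to consecutive blocks of length $T$, gives
$$\pp[R_n<cT/g(T)]\le2^{-\lfloor n/T\rfloor}.$$
By the Borel--Cantelli lemma, a.s. $R_n\ge n^{1-2\epsilon}$ for large $n$. Hence $V_n+Y_n\to+\infty$.
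\end{proof}

\vspace{0.2cm}\noindent
The last example is in continuous time. It shows that no continuous planar martingale has a sausage of larger order than the Wiener sausage.

\begin{cor}
Let $M$ be a continuous martingale in $\R^2$, with $M_0=0$ and $\E|M_1|^2\le1$. For $\epsilon\le1/2$, the expected area of the $\epsilon$-neighborhood of $\{M_s\mid s\le1\}$ is at most $C/\log(1/\epsilon)$, where $C$ is universal. In particular the path has a.s. zero area.
\end{cor}
\begin{proof}
Continue $M$ after time $1$ by an independent Brownian motion. Let $\sigma_0=0$, and let $\sigma_{t+1}$ be the first time after $\sigma_t$ at which $M$ is at distance $\epsilon$ from $M_{\sigma_t}$. Then $X_t=M_{\sigma_t}/\epsilon$ is a martingale whose jumps have length $1$. The stopping time $N=\inf\{t\mid\sigma_t\ge1\}$ satisfies
$$\epsilon^2\,\E[N-1]\le\sum_t\E|M_{\sigma_{t+1}\wedge1}-M_{\sigma_t\wedge1}|^2\le1.$$
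The area to be estimated is at most $C\epsilon^2$ times the number of squares of $\kD_0$ which contain some $X_t$, with $t<N$. Cut the time into blocks of length $n=\lceil\epsilon^{-2}\rceil$. By Proposition \ref{squares}, the expectation of this number is at most
$$\sum_{j\ge0}\pp[N>jn]\,\frac{Cn}{\log n}\le\left(1+\frac{\E[N]}n\right)\frac{Cn}{\log n}\le\frac{3Cn}{\log n},$$
which proves the corollary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIV} R. B. Alves, G. Iacobelli, G. Valle, \emph{A note on transience of generalized multi-dimensional excited random walks}, J. Theoret. Probab. 37 (2024).

\bibitem{AHR} O. Angel, M. Holmes, A. Ram\'irez, \emph{Balanced excited random walk in two dimensions}, Ann. Probab. 51 (2023).

\bibitem{AHA} F. Aurenhammer, F. Hoffmann, B. Aronov, \emph{Minkowski-type theorems and least-squares clustering}, Algorithmica 20 (1998).

\bibitem{BKS} I. Benjamini, G. Kozma, B. Schapira, \emph{A balanced excited random walk}, C. R. Math. Acad. Sci. Paris 349 (2011).

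\bibitem{Cor} H. O. Cordes, \emph{Zero order a priori estimates for solutions of elliptic differential equations}, Proc. Sympos. Pure Math. 4, Amer. Math. Soc., 1961.

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, \emph{On the number of distinct sites visited by a random walk}, Comm. Pure Appl. Math. 32 (1979).

\bibitem{DE} A. Dvoretzky, P. Erd\H{o}s, \emph{Some problems on random walk in space}, Proc. Second Berkeley Symp. Math. Statist. Probab., 1951.

\bibitem{Gra} L. Grafakos, \emph{Classical Fourier analysis}, third edition, Springer, 2014.

\bibitem{Kry} N. V. Krylov, \emph{Controlled diffusion processes}, Springer, 1980.

\bibitem{Law} G. F. Lawler, \emph{Weak convergence of a random walk in a random environment}, Comm. Math. Phys. 87 (1982).

\bibitem{MP} M. Menshikov, S. Popov, \emph{On range and local time of many-dimensional submartingales}, J. Theoret. Probab. 27 (2014), arXiv:1201.6089.

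\bibitem{MPRV} M. Menshikov, S. Popov, A. F. Ram\'irez, M. Vachkovskaia, \emph{On a general many-dimensional excited random walk}, Ann. Probab. 40 (2012).

\bibitem{PPS} Y. Peres, S. Popov, P. Sousi, \emph{On recurrence and transience of self-interacting random walks}, Bull. Braz. Math. Soc. 44 (2013).

\bibitem{PQ} Y. Peres, S. Qin, \emph{Transience of a balanced excited random walk with vertical motion on return visits}, arXiv:2611.41119.

\bibitem{PSS} Y. Peres, B. Schapira, P. Sousi, \emph{Martingale defocusing and transience of a self-interacting random walk}, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016).

\bibitem{Q} S. Qin, \emph{Recurrence and range of the balanced excited random walk $M(2,1,2)$}, arXiv:2609.30045.

\bibitem{RS} O. Raimond, B. Schapira, \emph{On some generalized reinforced random walk on integers}, Electron. J. Probab. 14 (2009).

\bibitem{Sto} W. F. Stout, \emph{A martingale analogue of Kolmogorov's law of the iterated logarithm}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete 15 (1970).

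\bibitem{Tal} G. Talenti, \emph{Equazioni lineari ellittiche in due variabili}, Matematiche (Catania) 21 (1966).

\bibitem{Zer} M. P. W. Zerner, \emph{Multi-excited random walks on integers}, Probab. Theory Related Fields 133 (2005).

\end{thebibliography}

\end{document}
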